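\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The second negative $K$-group of a finite operator algebra}
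\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the algebraic $K$-group $K_{-2}(M)$ vanishes for every von Neumann
algebra $M$. We then compute $K_{-2}(A)$ for every unital $C^*$-algebra $A$ with
stable rank one, strict comparison by traces, and finitely many extremal traces:
it is the group of infinitesimal elements of $K_0(A)$. In particular, $K_{-2}$
vanishes for UHF algebras, the Jiang--Su algebra, the irrational rotation
algebras, and the reduced $C^*$-algebras of free groups.

Consequently, homotopic $*$-homomorphisms into any of these algebras agree on
$K_{-2}$, as Rosenberg's homotopy invariance conjecture predicts. We also show
that the corresponding statement for Banach algebras, which Aoki proved in degree
$-1$, is false in every lower degree.
\end{abstract}
\maketitle

\section{Introduction}

A $C^*$-algebra has topological $K$-groups and, as a ring, algebraic $K$-groups.
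The two agree in degree zero. In positive degrees the algebraic groups are
usually much larger, but Rosenberg conjectured that in negative degrees they are
still invariant under continuous homotopy \cite[Conjecture 2.2]{Ros97}. The
negative $K$-groups are known at two extremes. For stable $C^*$-algebras they are
the topological $K$-groups, by a theorem of Karoubi \cite{Kar} (see \cite{SW} for
all degrees), and Corti\~nas and Phillips \cite{CP} extended this to properly
infinite algebras. For commutative $C^*$-algebras they are given by connective
$K$-theory, by the work of Corti\~nas and Thom \cite{CT}. More recently, Aoki
\cite{Aoki} proved that $K_{-1}$ is homotopy invariant on all Banach rings.

The methods used at the two extremes do not apply to a finite, infinite
dimensional, simple algebra. Such an algebra has no isometries with which to form
infinite sums, and no spectrum on which to resolve singularities. The $K_1$-group
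of a von Neumann algebra was computed by L\"uck and R{\o}rdam \cite{LR}, but we
know of no computation of $K_{-2}$ for a II$_1$ factor, or even for the CAR
algebra. The goal of this paper is to carry out these computations. Below,
$NK_n(R)$ denotes the kernel of the map $K_n(R[t])\to K_n(R)$ given by $t=0$.

\bigskip

\noindent\textbf{Theorem \ref{thm:vn}.} \ \emph{Let $M$ be a von Neumann algebra.
Then $K_{-2}(M)=0$ and $NK_{-1}(M)=0$.}

\bigskip

For a unital $C^*$-algebra $A$, denote by $\Inf(A)$ the subgroup of $K_0(A)$ on
which all tracial states vanish. Coarse comparison (Definition \ref{def:coarse})
is a weak form of strict comparison by traces.

\bigskip

\noindent\textbf{Theorem \ref{thm:main}.} \ \emph{Let $A$ be a unital
$C^*$-algebra with stable rank one and coarse comparison. Suppose that $A$ has a
tracial state, and only finitely many extremal ones. Then the comparison map
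$K_{-2}(A)\to K_{-2}^{\topo}(A)=K_0(A)$ is injective and its image is $\Inf(A)$.
Moreover, $NK_{-1}(A)=0$.}

\bigskip

No amenability, simplicity, or separability is assumed. The degree is the lowest
possible: for the CAR algebra, the kernel of the comparison map in degree $-3$
contains $\R/\Z[\frac12]$ (Proposition \ref{prop:three}).

Rosenberg's conjecture in degree $-2$ says that homotopic $*$-homomorphisms
$D\to A$ induce the same map on $K_{-2}$. Our results prove this for every
$C^*$-algebra $D$ when $A$ is as in one of the two theorems (Corollary
\ref{cor:homotopy}). We do not prove it for every $A$. In particular, we do not
compute $K_{-2}(C([0,1],A))$, since $C([0,1],A)$ has infinitely many extremal
traces.

Aoki's theorem holds for all Banach rings, and so it is natural to ask whether it
persists in lower degrees in that generality. He showed that the continuity
property behind his proof fails there \cite{Aoki}. We show that the conclusion
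fails as well. Thus a proof of Rosenberg's conjecture in degree $-2$ has to use
more than the Banach algebra structure.

\bigskip

\noindent\textbf{Theorem \ref{thm:banach}.} \ \emph{For every $d\geq2$ there is a
separable commutative unital Banach algebra $B$, homotopy equivalent to $\C$, with
$K_{-d}(B)\neq0$. Consequently, $K_{-d}(B)\to K_{-d}(C([0,1],B))$ is not
surjective.}

\bigskip

The proof of Theorem \ref{thm:vn} starts from the delooping of Karoubi and Wagoner
\cite{Wag}, in which a ring is made a corner of a ring with infinite sums.
Drinfeld \cite{Dri} and Aoki \cite{Aoki} used such deloopings to express $K_{-1}$
as a $K_0$-group. We take the large ring to be a von Neumann algebra and divide by
the \emph{non-closed} ideal of operators of finite rank. Von Neumann algebras are
well known to be semihereditary (see \cite[Chapter 6]{Luck}), and this property
passes to the quotient. This gains one more degree, because $K_{-1}$ of a
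semihereditary ring is zero. To obtain Theorem \ref{thm:main}, we use a version of
the noncommutative Lusin theorem to show that $A$ and its tracial von Neumann
algebra have the same ring of compact operators modulo finite rank.

The paper is organized as follows. In Section \ref{sec:vn} we prove Theorem
\ref{thm:vn}. Section \ref{sec:cstar} is devoted to Theorem \ref{thm:main}. In the
last section we apply these results to homotopies and to examples, and we prove
Theorem \ref{thm:banach}.

\section{Von Neumann algebras}\label{sec:vn}

\noindent We fix the following conventions. References for (1) and (2) are
\cite[Chapter XII]{Bass}, \cite[Chapter III]{Wei}, and \cite{Cor}.

\begin{enumerate}
\item Rings need not be unital, and modules are right modules. For $n\leq0$, $K_n$
is Bass's algebraic $K$-group. An ideal $I$ of a ring $R$ gives a natural exact
sequence
\[
K_0(I)\to K_0(R)\to K_0(R/I)\to K_{-1}(I)\to K_{-1}(R)\to\cdots,
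\]
and there is a sequence of the same form for the groups $NK_n$. The letter $E$
will stand for any one of the functors $K_n$ or $NK_n$ with $n\leq0$. Such a
functor preserves finite products and directed unions. The $k$ diagonal corner
embeddings of $R$ in $M_k(R)$ all induce the same map on $E$, and this map is an
isomorphism.

\item For a unital ring $R$, Bass's fundamental theorem gives
\begin{equation}\label{eq:bass}
\operatorname{coker}\bigl(K_0(R[z])\to K_0(R[z,z^{-1}])\bigr)
\cong K_{-1}(R)\oplus NK_0(R).
\end{equation}

\item Let $\K$ be the algebra of compact operators on $\ell^2$. For every
$C^*$-algebra $A$ and every $n\leq0$, there is a natural isomorphism
$K_n(A\otimes\K)\cong K_n^{\topo}(A)$ \cite{Kar}, and $NK_n(A\otimes\K)=0$
\cite{Ros97,Ros05}. The \emph{comparison map} $c_n:K_n(A)\to K_n^{\topo}(A)$ is
the map induced by the corner embedding of $A$ in $A\otimes\K$. We identify
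$K_{-2}^{\topo}(A)$ with $K_0(A)$ by Bott periodicity.

\item Let $A$ be a unital $C^*$-algebra, and let $C$ be $A\otimes\K$ or, if $A$ is
a von Neumann algebra, $A\vnt B(\ell^2)$. Let $e_n\in C$ be the tensor product of
$1_A$ with the projection onto the first $n$ basis vectors. We identify $e_nCe_n$
with $M_n(A)$, and $e_1Ce_1$ with $A$.

\item If $x$ is an element of a von Neumann algebra, $r(x)$ denotes its right
support, that is, the projection onto $(\ker x)^\perp$.
\end{enumerate}

We begin with a fact from ring theory. Its assertion about $K_{-1}$ is a special
case of the vanishing theorem for regular coherent rings in \cite{AGH}. We include
the classical lattice argument, which is short.

\begin{lemma}\label{lem:semiher}
Let $R$ be a unital ring such that every finitely generated submodule of $R^n$ is
projective, for all $n$. Then $K_{-1}(R)=0$ and $NK_0(R)=0$.
\end{lemma}

\begin{proof}
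Set $S=R[z]$ and $T=R[z,z^{-1}]$. By \eqref{eq:bass}, it is enough to show that
the class of every idempotent $p\in M_n(T)$ comes from $K_0(S)$. Choose $d\geq0$
such that $z^dp\in M_n(S)$, and consider the finitely generated $S$-submodules
$P=pS^n$ and $Q=(1-p)S^n$ of $T^n$. Then $P\cap Q=0$ and
\[
S^n\subseteq P\oplus Q\subseteq z^{-d}S^n .
\]
The $S$-module $\Lambda=(P\oplus Q)/S^n$ is finitely generated and is annihilated
by $z^d$, so it is finitely generated over $R$. It is an $R$-submodule of
$z^{-d}S^n/S^n\cong R^{nd}$. Hence it is projective over $R$, and the exact
sequence
\[
0\longrightarrow\Lambda\otimes_RS\xrightarrow{\ 1\otimes z-z\otimes1\ }
\Lambda\otimes_RS\longrightarrow\Lambda\longrightarrow0
\]
is a resolution by finitely generated projective $S$-modules.

It follows that the extension $P\oplus Q$ of $\Lambda$ by $S^n$ is finitely
presented and has projective dimension at most one. The same is then true of its
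summand $P$. So there is an exact sequence $0\to P_1\to P_0\to P\to0$ with $P_0$
and $P_1$ finitely generated and projective over $S$. Inverting $z$ is exact and
turns $P$ into $pT^n$. Therefore $[p]=[P_0\otimes_ST]-[P_1\otimes_ST]$.
\end{proof}

The next two lemmas provide the form of Morita invariance that we need. The first
is the usual $2\times2$ matrix trick.

\begin{lemma}\label{lem:conj}
Let $D\subseteq F$ be subrings of a ring with involution, and let $v$ be an element
of that ring such that $v^*vd=d=dv^*v$ for all $d\in D$. Suppose that $vD$, $Dv^*$,
and $vDv^*$ are contained in $F$. Then the inclusion of $D$ in $F$ and the
homomorphism $d\mapsto vdv^*$ induce the same map from $E(D)$ to $E(F)$.
\end{lemma}

\begin{proof}
The formula
\[
\begin{pmatrix}d_{11}&d_{12}\\ d_{21}&d_{22}\end{pmatrix}\longmapsto
\begin{pmatrix}d_{11}&d_{12}v^*\\ vd_{21}&vd_{22}v^*\end{pmatrix}
\]
defines a homomorphism from $M_2(D)$ to $M_2(F)$. On the two diagonal corners it
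restricts to the two maps in the statement. Now apply convention (1) to $D$ and to
$F$.
\end{proof}

\begin{lemma}\label{lem:morita}
Let $A$ and $C$ be as in convention \textup{(4)}. Let $F$ be a self-adjoint ideal
of $C$, not necessarily closed, which contains $e_1$. Suppose that for every
positive $h\in F$,
\begin{enumerate}
\item[(a)] $\overline{hCh}\subseteq F$, and
\item[(b)] there exist $n$ and $y\in C$ such that $y^*y=h$ and $e_ny=y$.
\end{enumerate}
Then the inclusion of $A$ in $F$ induces an isomorphism $E(A)\cong E(F)$.
\end{lemma}

\begin{proof}
For $h\in F$ with $h\geq e_1$, set $D_h=\overline{hCh}$. These algebras contain $A$
and form a directed family. Their union is $F$, by (a) and because $x\in D_h$ for
$h=e_1+x^*x+xx^*$. Hence $E(F)$ is the direct limit of the groups $E(D_h)$.

Fix $h$, choose $n$ and $y$ as in (b), and let $y=vh^{1/2}$ be the polar
decomposition in $C^{**}$. Since $D_h\subseteq\overline{h^{1/2}C}$, we have
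$vD_h\subseteq e_nC$. The ideal $F$ contains $e_n$, so it contains $vD_h$ and
$D_hv^*$. Thus $\psi(d)=vdv^*$ defines a homomorphism from $D_h$ to $M_n(A)$. By
Lemma \ref{lem:conj}, the map $E(D_h)\to E(F)$ factors as
\[
E(D_h)\xrightarrow{\ E(\psi)\ }E(M_n(A))\longrightarrow E(F).
\]
Since $E(A)\to E(M_n(A))$ is an isomorphism, $E(A)\to E(F)$ is surjective.

Suppose that $\alpha\in E(A)$ maps to zero in $E(F)$. Then it maps to zero in some
$E(D_h)$, and so $E(\psi|_A)(\alpha)=0$. We have $\psi(a)=waw^*$ for $a\in A$, where
$w=ve_1\in M_n(A)$ and $w^*w=e_1$. By Lemma \ref{lem:conj} again, $E(\psi|_A)$ is
the isomorphism induced by the corner embedding. Hence $\alpha=0$.
\end{proof}

\begin{theorem}\label{thm:vn}
Let $M$ be a von Neumann algebra. Then $K_{-2}(M)=0$ and $NK_{-1}(M)=0$.
\end{theorem}

\begin{proof}
Set $L=M\vnt B(\ell^2)$ and
\[
F=\{x\in L: r(x)\precsim e_n\text{ for some }n\}.
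\]
We have $r(ax)\leq r(x)$, $r(x^*)\sim r(x)$, and $r(x+y)\leq r(x)\vee r(y)$. If
$p\precsim e_n$ and $q\precsim e_m$ are projections, then $p\vee q\precsim e_{n+m}$,
because $p\vee q-p\precsim q$. Hence $F$ is a self-adjoint ideal.

Let $h\in F$ be positive. Every $d\in\overline{hLh}$ satisfies $r(d)\leq r(h)$. If
$v^*v=r(h)$ and $vv^*\leq e_n$, then $y=vh^{1/2}$ satisfies $y^*y=h$ and $e_ny=y$.
So Lemma \ref{lem:morita} applies, and $E(M)\cong E(F)$.

Choose isometries $s_1,s_2,\ldots$ in $L$ with $\sum s_is_i^*=1$, and set
$u=\sum s_{i+1}s_i^*$. The endomorphism $\sigma(x)=\sum s_ixs_i^*$ of $L$ is the
orthogonal sum of $x\mapsto s_1xs_1^*$ and $x\mapsto u\sigma(x)u^*$. By Lemma
\ref{lem:conj}, $E(\sigma)=\mathrm{id}+E(\sigma)$. Thus $E(L)=0$, as in \cite{Wag}.
With $R=L/F$, the exact sequences of convention (1) now give
\[
K_{-2}(M)\cong K_{-1}(R)\qquad\text{and}\qquad NK_{-1}(M)\cong NK_0(R).
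\]

It remains to check that $R$ satisfies the hypothesis of Lemma \ref{lem:semiher}.
Denote the image of $x\in L$ in $R$ by $\bar x$. Since $L$ contains $m$ isometries
whose range projections have sum $1$, we have $R^m\cong R$ as $R$-modules for all
$m\geq1$. So every finitely generated submodule of $R^n$ is isomorphic to $\bar xR$
for some $x\in L$. Set $p=r(x)$. For every $y\in L$, the operators $xy$ and $py$
have the same kernel, and hence the same right support. Membership in $F$ depends
only on the right support. Therefore
\[
\bar x\bar y=0\quad\text{if and only if}\quad\bar p\bar y=0 .
\]
It follows that $\bar xR\cong\bar pR$, which is projective.
\end{proof}

\section{$C^*$-algebras with finitely many extremal traces}\label{sec:cstar}

Let $A$ be a unital $C^*$-algebra, and let $T(A)$ be its set of tracial states. For
$\sigma\in T(A)$ and a positive $a\in M_m(A)$, set
$d_\sigma(a)=\lim_j(\sigma\otimes\mathrm{Tr})(a^{1/j})$. For positive elements of
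$A\otimes\K$, the symbol $\precsim$ denotes Cuntz subequivalence.

\begin{definition}\label{def:coarse}
We say that $A$ has \emph{coarse comparison} if for every $\kappa>0$ there exists
$n$ with the following property: if $m\geq1$ and $a\in M_m(A)$ is a positive element
with $d_\sigma(a)\leq\kappa$ for all $\sigma\in T(A)$, then $a\precsim e_n$.
\end{definition}

If $A$ has strict comparison by traces, then any $n>\kappa$ will do. More generally,
$A$ has coarse comparison if its quasitraces are traces and its radius of comparison
is finite. The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a unital $C^*$-algebra with stable rank one and coarse comparison.
Suppose that $A$ has a tracial state, and only finitely many extremal ones. Then
$c_{-2}:K_{-2}(A)\to K_0(A)$ is injective and its image is $\Inf(A)$. Moreover,
$NK_{-1}(A)=0$.
\end{theorem}

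For the rest of the section, $A$ is as in the theorem. Let $\tau_1,\dots,\tau_k$ be
the extremal tracial states and let $\tau$ be their average. Let $\pi$ be the GNS
representation of $\tau$ and set $M=\pi(A)''$. Then $M$ is the direct sum of the $k$
finite factors associated with the $\tau_i$. Their traces give an embedding of
$K_0(M)$ in $\R^k$, so
\begin{equation}\label{eq:inf}
\Inf(A)=\ker\bigl(\pi_*:K_0(A)\to K_0(M)\bigr).
\end{equation}

We also write $\pi$ for the induced map from $A\otimes\K$ to $M\otimes\K$, and $\tau$
for the normal trace $\tau\otimes\mathrm{Tr}$ on $M\vnt B(\ell^2)$. For
$x\in M\otimes\K$, set $\rk x=\tau(r(x))$. Define self-adjoint ideals
\[
F_M=\{x\in M\otimes\K:\rk x<\infty\},\qquad
F_A=\pi^{-1}(F_M)\subseteq A\otimes\K .
\]
Theorem \ref{thm:main} will follow from Theorem \ref{thm:vn} and the next result.

\begin{theorem}\label{thm:reduction}
\begin{enumerate}
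\item The corner embeddings induce isomorphisms $E(A)\cong E(F_A)$ and
$E(M)\cong E(F_M)$.
\item The map $\pi$ induces a ring isomorphism
$(A\otimes\K)/F_A\cong(M\otimes\K)/F_M$.
\end{enumerate}
\end{theorem}

We first deduce Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the ring in Theorem \ref{thm:reduction}(2) by $J$. By Theorem
\ref{thm:reduction} and conventions (1) and (3), there is a commutative diagram with
exact rows
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C=1.5pc{
K_1^{\topo}(A)\ar[r]\ar[d]&K_{-1}(J)\ar[r]\ar@{=}[d]&K_{-2}(A)\ar[r]^{c_{-2}}\ar[d]
&K_0(A)\ar[r]^{\theta_A}\ar[d]^{\pi_*}&K_{-2}(J)\ar@{=}[d]\\
K_1^{\topo}(M)\ar[r]&K_{-1}(J)\ar[r]&K_{-2}(M)\ar[r]&K_0(M)\ar[r]^{\theta_M}
&K_{-2}(J).}}
\end{equation}
The unitary group of a von Neumann algebra is connected, so $K_1^{\topo}(M)=0$. By
Theorem \ref{thm:vn}, $K_{-2}(M)=0$. The bottom row therefore shows that
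$K_{-1}(J)=0$ and that $\theta_M$ is injective. The top row then shows that $c_{-2}$
is injective, with image $\ker\theta_A=\ker\pi_*$. This is $\Inf(A)$ by
\eqref{eq:inf}.

The groups $NK_0$ and $NK_{-1}$ of $A\otimes\K$ and of $M\otimes\K$ are zero. So the
exact sequences for $NK$ give
\[
NK_{-1}(A)\cong NK_0(J)\cong NK_{-1}(M),
\]
and the last group is zero by Theorem \ref{thm:vn}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}: the ideals}

We verify the hypotheses of Lemma \ref{lem:morita}. Both ideals contain $e_1$. Both
satisfy (a), because an element of the hereditary subalgebra generated by $h$ has
right support at most $r(h)$.

Let $h\in F_M$ be positive. The projection $r(h)$ has finite trace in each of the
$k$ factors that make up $M\vnt B(\ell^2)$. Hence there exist $n$ and
$v\in M\vnt B(\ell^2)$ with $v^*v=r(h)$ and $vv^*\leq e_n$. Set $y=vh^{1/2}$. Then
$y^*y=h$ and $e_ny=y$. Since $h^{1/2}\in M\otimes\K$, the element $y$ is the norm
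limit of $e_nye_m$ as $m\to\infty$. So $y\in M\otimes\K$, which proves (b) for $F_M$.

Let $h\in F_A$ be positive. Every $\sigma\in T(A)$ satisfies $\sigma\leq k\tau$.
Therefore, for all $m$,
\[
d_\sigma(e_mhe_m)\leq k\,d_\tau(e_mhe_m)=k\rk\pi(e_mhe_m)\leq k\rk\pi(h).
\]
By coarse comparison, there exists $n$ such that $e_mhe_m\precsim e_n$ for all $m$.
Since $e_mhe_m\to h$ in norm, $h\precsim e_n$. Now recall that if $a\precsim b$ in a
$C^*$-algebra $C$ of stable rank one, then there exists $y\in C$ with $y^*y=a$ and
$yy^*\in\overline{bCb}$ (\cite{CEI}; see also \cite{ORT}). Applied in $A\otimes\K$,
this gives $y$ with $y^*y=h$ and $e_ny=y$. This proves (b) for $F_A$, and hence part
(1) of Theorem \ref{thm:reduction}.

\subsection{Proof of Theorem \ref{thm:reduction}: the quotients}

The map in part (2) is injective by the definition of $F_A$. Its surjectivity is the
following lemma, which is a variant of the noncommutative Lusin theorem of Sait\^o
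\cite{Sai}.

\begin{lemma}\label{lem:lusin}
For every $y\in M\otimes\K$ there exists $x\in A\otimes\K$ such that
$\rk(y-\pi(x))\leq1$.
\end{lemma}

\begin{proof}
We first claim that if $c,\eta>0$ and $\norm{y}\leq c$, then there are
$x\in A\otimes\K$ and $f,y'\in M\otimes\K$ such that
\begin{equation}\label{eq:step}
y=\pi(x)+f+y',\qquad\norm{x}\leq c,\quad\norm{f}\leq2c,\quad\rk f\leq\eta,\quad
\norm{y'}\leq c/2 .
\end{equation}
Choose $n$ with $\norm{y-e_nye_n}\leq c/4$. By the Kaplansky density theorem, there
exists $x\in M_n(A)$ with $\norm{x}\leq c$ such that $d=e_nye_n-\pi(x)$ satisfies
$\tau(d^*d)\leq\eta c^2/16$. Let $q\in M_n(M)$ be the spectral projection of $|d|$ for
the interval $(c/4,\infty)$. Then $\tau(q)\leq\eta$ and $\norm{d-dq}\leq c/4$. So
\eqref{eq:step} holds with $f=dq$ and $y'=(y-e_nye_n)+(d-dq)$.

Now let $y_0=y$ and fix $c>\norm{y}$. For $j\geq0$, apply the claim to $y_j$ with the
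constants $2^{-j}c$ and $2^{-j-1}$, obtaining $y_j=\pi(x_j)+f_j+y_{j+1}$. The series
$x=\sum x_j$ and $f=\sum f_j$ converge in norm, and $y-\pi(x)=f$. Since
$r(f)\leq\bigvee_jr(f_j)$, we have $\rk f\leq\sum_j2^{-j-1}=1$.
\end{proof}

\section{Homotopy invariance and examples}\label{sec:applications}

\begin{corollary}\label{cor:homotopy}
Let $A$ be a von Neumann algebra, or a $C^*$-algebra satisfying the hypotheses of
Theorem \ref{thm:main}. If $D$ is any $C^*$-algebra and $\varphi_0,\varphi_1:D\to A$
are homotopic $*$-homomorphisms, then $K_{-2}(\varphi_0)=K_{-2}(\varphi_1)$.
\end{corollary}

\begin{proof}
We have $c_{-2}\circ K_{-2}(\varphi_i)=K_0(\varphi_i)\circ c_{-2}$ and
$K_0(\varphi_0)=K_0(\varphi_1)$. The comparison map of $A$ is injective by Theorem
\ref{thm:vn} or Theorem \ref{thm:main}.
\end{proof}

One half of the description of the image in Theorem \ref{thm:main} needs no
hypotheses.

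\begin{corollary}
For every unital $C^*$-algebra $D$, the image of $c_{-2}:K_{-2}(D)\to K_0(D)$ is
contained in $\Inf(D)$.
\end{corollary}

\begin{proof}
Let $\sigma\in T(D)$, and let $N$ be the von Neumann algebra generated by its GNS
representation. The map $\sigma_*:K_0(D)\to\R$ factors through $K_0(N)$. By
naturality, $\sigma_*\circ c_{-2}$ factors through $K_{-2}(N)=0$.
\end{proof}

\begin{example}
A unital, simple, finite, exact $C^*$-algebra which absorbs the Jiang--Su algebra
$\mathcal Z$ has stable rank one and strict comparison by traces, by \cite{Ror} and
\cite{Haa}. So Theorem \ref{thm:main} applies to every such algebra with finitely
many extremal traces.

For $\mathcal Z$ itself, the UHF algebras, and the irrational rotation algebras,
there is a unique tracial state, and it is injective on $K_0$. Hence $K_{-2}=0$ for
all of them. The same holds for $C^*_r(\mathbb F_n)$ with $2\leq n<\infty$. Indeed,
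this algebra has a unique tracial state \cite{Pow}, stable rank one \cite{DHR}, and
strict comparison \cite{AGKP}, and its $K_0$-group is infinite cyclic, generated by
the class of the unit \cite{PV}.

On the other hand, let $G$ be any countable torsion-free abelian group. Order
$\Q\oplus G$ by declaring the nonzero positive elements to be those with strictly
positive first coordinate. This is a simple dimension group with a unique state
normalized at $(1,0)$, and the kernel of this state is $G$. By \cite{EHS}, it is the
$K_0$-group of a unital simple AF algebra $A$. Then $A$ has a unique tracial state
and $K_{-2}(A)\cong G$.
\end{example}

The injectivity in Theorem \ref{thm:main} does not extend to the next degree.

\begin{proposition}\label{prop:three}
Let $A$, $\pi$, and $M$ be as in Section \ref{sec:cstar}. Then
$K_0(M)/\pi_*K_0(A)$ embeds in the kernel of $c_{-3}:K_{-3}(A)\to K_1^{\topo}(A)$. In
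particular, if $A$ is the CAR algebra, then this kernel contains $\R/\Z[\frac12]$.
\end{proposition}

\begin{proof}
Continuing the top row of \eqref{eq:diagram} to the right, we get
$\ker c_{-3}\cong K_{-2}(J)/\theta_A(K_0(A))$. We have
$\theta_A=\theta_M\circ\pi_*$, and $\theta_M$ is injective. So $\theta_M$ induces the
required embedding. For the CAR algebra, $K_0(M)=\R$ and
$\pi_*K_0(A)=\Z[\frac12]$.
\end{proof}

We now show that Corollary \ref{cor:homotopy} fails for Banach algebras. Aoki
\cite{Aoki} used isolated singularities, and the passage to their completions, to
show that the lower $K$-groups are not continuous. We use the same device with a
graded singularity, whose grading supplies a contraction.

\begin{theorem}\label{thm:banach}
For every $d\geq2$ there is a separable commutative unital Banach algebra $B$,
homotopy equivalent to $\C$, with $K_{-d}(B)\neq0$. Consequently,
$K_{-d}(B)\to K_{-d}(C([0,1],B))$ is not surjective.
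\end{theorem}

\begin{proof}
Set $f=z_1^{d+3}+\dots+z_{d+2}^{d+3}$. The graded domain
$R=\C[z_1,\dots,z_{d+2}]/(f)=\bigoplus_{n\geq0}R_n$ is the homogeneous coordinate
ring of a smooth hypersurface $X\subset\mathbb P^{d+1}$ of dimension $d$. By the main
theorem of \cite{CHWW},
\[
K_{-d}(R)\cong\bigoplus_{t\geq1}H^d(X,\mathcal O_X(t)).
\]
The canonical bundle of $X$ is $\mathcal O_X(1)$, so the summand with $t=1$ is $\C$
by Serre duality. Thus $K_{-d}(R)\neq0$.

Let $\mathfrak m=\bigoplus_{n>0}R_n$, and let $\widehat R=\prod_nR_n$ be the
$\mathfrak m$-adic completion of $R$. By the Jacobian criterion, the complement of
the point $\mathfrak m$ is regular, both in $\Spec R$ and in $\Spec\widehat R$. So
the negative $K$-groups of these two complements vanish. Since $d\geq2$, the
localization sequence \cite[Theorem 7.4]{TT} identifies $K_{-d}(R)$ and
$K_{-d}(\widehat R)$ with the corresponding $K$-groups with support at
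$\mathfrak m$. These agree by excision \cite[Theorem 7.1]{TT}, because
$R\to\widehat R$ is flat and is an isomorphism modulo every power of $\mathfrak m$.
Hence $K_{-d}(R)\to K_{-d}(\widehat R)$ is an isomorphism.

Let $\Omega$ be the set of zeros of $f$ in the closed unit ball of $\C^{d+2}$. A
polynomial vanishing on $\Omega$ has homogeneous components which vanish on the whole
cone $f=0$. So $R$ embeds in $C(\Omega)$. Let $B$ be its closure. For $g\in B$ and
$n\geq0$, set
\[
g_n(z)=\frac1{2\pi}\int_0^{2\pi}g(e^{is}z)e^{-ins}\,ds .
\]
The map $g\mapsto g_n$ is contractive, and on $R$ it is the projection onto $R_n$.
Since $R_n$ is finite dimensional, it maps $B$ into $R_n$. The identity
$(gh)_n=\sum_{i=0}^ng_ih_{n-i}$ holds on $R$, and hence on $B$ by continuity. Thus
$g\mapsto(g_n)_n$ is a ring homomorphism from $B$ to $\widehat R$ extending the
canonical map on $R$. The nonzero map $K_{-d}(R)\to K_{-d}(\widehat R)$ therefore
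factors through $K_{-d}(B)$, and so $K_{-d}(B)\neq0$.

Finally, $H(g)(t)(z)=g(tz)$ defines a contractive homomorphism from $R$, and hence
from $B$, to $C([0,1],B)$. At $t=1$ it is the identity of $B$, and at $t=0$ it is
evaluation at the origin. So $B$ is homotopy equivalent to $\C$. If
$K_{-d}(B)\to K_{-d}(C([0,1],B))$ were surjective, then the evaluations at $t=0$ and
$t=1$ would induce the same map on $K_{-d}$. The identity of $K_{-d}(B)$ would then
factor through $K_{-d}(\C)=0$, which is a contradiction.
\end{proof}

A positive answer to the first of the following questions would prove Rosenberg's
conjecture in degree $-2$ for all complex $C^*$-algebras.

\begin{question}
\begin{enumerate}
\item Is $c_{-2}:K_{-2}(A)\to K_0(A)$ injective for every $C^*$-algebra $A$? Is it
injective for $A=C([0,1],M)$, where $M$ is a II$_1$ factor?
\item Is $K_{-n}(M)=0$ for every von Neumann algebra $M$ and every $n\geq3$?
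\end{enumerate}
\end{question}

\end{document}
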